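\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A modified energy for a chain of oscillators]
{A modified energy for a chain of oscillators between two heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Carmona's theorem: a chain of $N$
oscillators with Langevin heat baths at its ends, in which the interaction
dominates the pinning, converges exponentially fast to a unique stationary
state. Earlier proofs analyse trajectories at high energy. We instead add a
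quadratic form to the Hamiltonian and check a pointwise inequality for the
generator. The argument covers the unpinned chain and all pinning exponents
down to $1$.
\end{abstract}

\subjclass[2020]{Primary 60J60, 82C05; Secondary 60H10}
\keywords{Hamiltonian chain; heat bath; invariant measure; Lyapunov function}
\maketitle

\section{Introduction}

Let $N\ge2$ oscillators have positions $q_i\in\R$, momenta $p_i\in\R$ and
interdistances $r_i=q_{i+1}-q_i$. Their energy is
\[
 H=\tfrac12|p|^2+\Phi(q),\qquad
 \Phi(q)=\sum_{1\le i\le N}V(q_i)+\sum_{1\le i\le N-1}U(r_i).
\]
The hypotheses on the potentials are those of Carmona~\cite{C}.

\smallskip
\textbf{(H1) Growth at infinity.} $U$ and $V$ are smooth, and for some real
numbers $k\ge2$, $1\le l\le k$ and $a,b>0$ we have, as $|s|\to\infty$,
\begin{align*}
 U(s)&\sim a|s|^k, & U'(s)&\sim ka|s|^{k-1}\sign(s),\\
 V(s)&\sim b|s|^l, & V'(s)&\sim lb|s|^{l-1}\sign(s).
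\end{align*}

\textbf{(H2) Non degeneracy.} At each $s\in\R$, some derivative $U^{(m)}(s)$
of order $m\ge2$ is nonzero.

\smallskip
Heat baths at temperatures $T_1,T_N>0$ act on the first and last particles
through independent Brownian motions $B_1,B_N$:
\begin{equation}\label{sde}
\left\{\begin{aligned}
 dq_i&=p_i\,dt &&(1\le i\le N),\\
 dp_i&=-\partial_{q_i}\Phi\,dt &&(1<i<N),\\
 dp_i&=(-\partial_{q_i}\Phi-\tfrac12p_i)\,dt+\sqrt{T_i}\,dB_i &&(i=1,N).
\end{aligned}\right.
\end{equation}
In this \emph{pinned case} the state is $x=(q,p)\in\chi=\R^{2N}$. We also
allow the \emph{unpinned case} $V=0$, in which the conditions on $V$ are
dropped and the state is $x=(r,p)\in\chi=\R^{2N-1}$. Functions on $\chi$ are
then viewed as translation invariant functions of $(q,p)$, so that both cases
can be treated together.

Write $X_t$ for the solution and $P_t$ for its semigroup. For $\theta>0$ put
$W=e^{\theta H}$ and $\|f\|_W=\sup_\chi|f|/W$.

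\begin{theo}\label{main}
In both the pinned and the unpinned case, the following hold for some
$\theta>0$.
\begin{enumerate}[(i)]
\item From any initial state, \eqref{sde} has a unique solution, and it does
not explode.
\item For $t>0$, $P_t$ has a smooth density.
\item There is exactly one invariant probability measure $\pi$, and it has a
smooth density.
\item There are $C,c>0$ such that, for every measurable $f$ with
$\|f\|_W<\infty$,
\[
 |P_tf(x)-\pi(f)|\le C\|f\|_W\,e^{-ct}\,W(x)\qquad(t\ge0,\ x\in\chi).
\]
\end{enumerate}
\end{theo}

This is Theorem~1.1 of \cite{C}.\footnote{In \cite{C} one letter denotes both
constants in (iv). They must be distinguished: $t=0$ forces $C\ge1$, while for
the harmonic chain the drift matrix has trace $-1$, which forces $c<1$.}
It goes back to the work of Eckmann, Pillet and Rey-Bellet~\cite{EPR} and of
Rey-Bellet and Thomas~\cite{RBT} on a related model of heat bath. The proofs in
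\cite{RBT,C} rescale trajectories of high energy and show that the limiting
dynamics dissipates. Cuneo, Eckmann, Hairer and Rey-Bellet~\cite{CEHR} found
an oversight in both papers, concerning the interplay of pinning and
interaction. They repaired it, for general networks and $l\ge2$, by analysing
separately the regions where each force dominates. Theirs is the simplest
complete proof that we know for $l\ge2$, and we know of no complete earlier
proof for $1\le l<2$. The present argument, which is specific to chains,
compares with earlier work as follows.

\begin{itemize}
\item When $V=0$ or $l\ge2$, we find a quadratic form $G$ such that
$F=H+\varepsilon G$ is comparable to $H$ and satisfies $LF\le-cF+C$ everywhere,
$L$ being the generator (Section~\ref{s:mod}). This one inequality replaces
the rescaled processes, the study of the limiting dynamics, the comparison of
random with deterministic paths, and the two regions of \cite{CEHR}.

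\item The term $q\cdot p$ in $G$ is classical for Langevin equations
\cite{MSH}, and quadratic forms have been used for nearly harmonic chains
\cite{Me}. The other terms follow Matrosov's method \cite{MM}. Dymov,
Lokutsievskiy and Sarychev~\cite{DLS} applied that method to damped
deterministic chains, and point out that their function does not handle the
noise. What is new here is that the cross terms can be taken to be products of
\emph{linear} coordinates, however anharmonic the chain. The noise then
contributes nothing to $LG$.

\item When $l<2$, the chain relaxes internally while drifting slowly towards
the origin. One additional scalar variable accounts for this
(Section~\ref{s:weak}). To obtain exactly the weight $W$ we let coefficients
depend on time, a device familiar from hypocoercivity \cite{He}.

\item The remaining steps are known in substance, and are included for
completeness. The bracket computation is that of \cite{C}.
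Section~\ref{s:control} applies Hairer's comparison with equilibrium \cite{Ha}
to two independent copies of the chain, in the spirit of \cite{KS}. The final
contraction is Hairer and Mattingly's proof of Harris' theorem \cite{HM}.
\end{itemize}

Besides basic stochastic calculus, we use only the general theorems of
H\"ormander, Girsanov and Echeverr\'{\i}a.

Adding constants to the potentials, we assume $U\ge1$ and $V\ge0$. Then
$H\ge1$, and $H$ has compact sublevel sets. The letters $c,C$ denote positive
constants that may change from line to line. By $o(g)$ we mean a locally
bounded function whose ratio to $g$ tends to $0$ as $x\to\infty$ in $\chi$.

\section{Non explosion}\label{s:nonexp}

The generator is $L=\cA+\cL_R$, where
\[
 \cA=p\cdot\nabla_q-\nabla\Phi\cdot\nabla_p,\qquad
 \cL_R=\tfrac12\sum_{i=1,N}(T_i\partial_{p_i}^2-p_i\partial_{p_i}).
\]
Let $\Gamma g=\frac12\sum_{i=1,N}T_i(\partial_{p_i}g)^2$. Then
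\begin{equation}\label{LH}
 Le^{\theta g}=\theta e^{\theta g}(Lg+\theta\Gamma g),\qquad
 LH=\tfrac12\sum_{i=1,N}(T_i-p_i^2).
\end{equation}
The coefficients of \eqref{sde} are smooth, so there is a unique solution up
to an explosion time. Since $LH\le C$, It\^o's formula bounds the probability
that $H(X)$ reaches the level $n$ before time $t$ by $(H(x)+Ct)/n$. This
proves (i).

By the same stopping and Fatou's lemma, if $g\ge0$ is smooth on
$[0,\tau]\times\chi$ and $M\ge0$, then
\begin{equation}\label{ito}
 (\partial_t+L)g\le M\quad\Longrightarrow\quad
 \mathbb E_x\,g(\tau,X_\tau)\le g(0,x)+M\tau .
\end{equation}
We always take $\theta\le\theta_*:=1/\max(T_1,T_N)$. Then \eqref{LH} gives
$LW\le CW$, and \eqref{ito} with $g=e^{-Ct}W$ gives
\begin{equation}\label{apriori}
 P_tW\le e^{Ct}W .
\end{equation}

In the next two sections we allow the friction $\frac12p_i$ in \eqref{sde} to
be replaced by $\gamma_ip_i$, with any $\gamma_1,\gamma_N>0$, and we set
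$\gamma_i=0$ for $1<i<N$. We still have $LH\le C$, hence no explosion.

\section{Hypoellipticity}\label{s:hypo}

Let $X_0=\cA-\sum_i\gamma_ip_i\partial_{p_i}$ be the drift. Let $\Lie$ be the
smallest Lie algebra of vector fields that contains
$\partial_{p_1},\partial_{p_N}$ and is stable under $[\,\cdot\,,X_0]$.
H\"ormander's theorem \cite{Ho} (see \cite{IK} or \cite[Section~7]{RB}) says
that if $\Lie$ has full rank at every point, then $P_t(x,dy)=h_t(x,y)\,dy$
with $h$ smooth on $(0,\infty)\times\chi^2$, and every invariant probability
measure has a smooth density.

Fix $x$, and let $\Lie_x$ consist of the combinations of elements of $\Lie$
with coefficients smooth near $x$. By Leibniz' rule, $\Lie_x$ is also stable
under brackets and under $[\,\cdot\,,X_0]$. Suppose that it contains
$\partial_{p_1},\dots,\partial_{p_i}$. Then it contains
\[
 [\partial_{p_i},X_0]+\gamma_i\partial_{p_i}=\partial_{q_i}.
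\]
If $i<N$, then $[\partial_{q_i},X_0]$ equals $U''(r_i)\partial_{p_{i+1}}$ plus
a combination of the $\partial_{p_j}$, $j\le i$. Thus
$U''(r_i)\partial_{p_{i+1}}\in\Lie_x$. Further brackets with $\partial_{q_i}$
give $U^{(m)}(r_i)\partial_{p_{i+1}}\in\Lie_x$ for all $m\ge2$, so
$\partial_{p_{i+1}}\in\Lie_x$ by (H2).

By induction $\Lie_x$ contains all the $\partial_{p_i}$ and $\partial_{q_i}$.
These span $\chi$; in the unpinned case $\partial_{q_i}$ acts as
$\partial_{r_{i-1}}-\partial_{r_i}$, with $\partial_{r_0}=\partial_{r_N}=0$.
This proves (ii) and the smoothness in (iii). By Scheff\'e's lemma, it also
shows that $x\mapsto P_t(x,\cdot)$ is continuous in total variation for $t>0$.

\section{Irreducibility}\label{s:control}

The overlap of two transition probabilities is
\[
 J_t(x,y)=\int\min\bigl(h_t(x,z),h_t(y,z)\bigr)\,dz
 =1-\tfrac12\,|P_t(x,\cdot)-P_t(y,\cdot)|(\chi).
\]
It is continuous in $(x,y)$ and nondecreasing in $t$. It vanishes exactly when
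the two measures are mutually singular.

\begin{lemm}\label{overlap}
For each compact $K\subset\chi$ there is $\delta\in(0,1]$ such that
$J_t\ge\delta$ on $K\times K$ for all large $t$.
\end{lemm}

\begin{proof}
By compactness, it suffices to show that the increasing union of open sets
$O=\bigcup_{n\ge1}\{J_n>0\}$ is all of $\chi^2$.

Changing $\gamma_1,\gamma_N$ changes the drift only in the directions of the
noise. By Girsanov's theorem, the laws of the paths up to time $n$, stopped on
leaving a ball, remain equivalent. As there is no explosion, the null sets of
$P_n(x,\cdot)$ do not depend on the frictions. Hence neither does $O$, and we
may take $\gamma_i=T_i/2$ for $i=1,N$.

With this choice, integration by parts shows that the probability measure
$\mu=Z^{-1}e^{-H}dx$ satisfies $\int Lg\,d\mu=0$ for all
$g\in C_c^\infty(\chi)$. For a non explosive diffusion with smooth
coefficients, this identity implies that $\mu$ is invariant (Echeverr\'{\i}a's
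theorem, \cite[Theorem~4.9.17]{EK}). So $\mu\otimes\mu$ is invariant for the
kernel $\Pi=P_1\otimes P_1$.

Let $(x,y)\notin O$ and $n\ge1$. Some Borel set $A$ has $P_{n+1}(x,A)=1$ and
$P_{n+1}(y,A)=0$. Then $P_n(x',A)=1$ and $P_n(y',A)=0$, so $J_n(x',y')=0$, for
$\Pi((x,y),\cdot)$-almost every $(x',y')$. This shows that
$\Pi\one_O\le\one_O$. Both sides have the same integral against
$\mu\otimes\mu$, so they agree almost everywhere. Since $\Pi\one_O$ is
continuous and $O$ is open, they agree everywhere. Thus $\one_O$ is
continuous. It equals $1$ on the diagonal and $\chi^2$ is connected, so
$O=\chi^2$.
\end{proof}

\section{The modified energy}\label{s:mod}

We return to the frictions of \eqref{sde}, and assume in this section that
\emph{$V=0$ or $l\ge2$}. Put $b_\infty=b$ if the chain is pinned with $l=k$,
and $b_\infty=0$ otherwise. Define
\[
 \Phi_\infty=a\sum_i|r_i|^k+b_\infty\sum_i|q_i|^k,\qquad
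 \cA_\infty=p\cdot\nabla_q-\nabla\Phi_\infty\cdot\nabla_p .
\]
By (H1), $|r_i|\le CH^{1/k}$ and, in the pinned case, $|q_i|\le CH^{1/l}$.
Also, for each $\eta>0$,
\[
 \bigl|U(s)-a|s|^k\bigr|\le\eta|s|^k+C_\eta,\qquad
 \bigl|U'(s)-ka|s|^{k-2}s\bigr|\le\eta|s|^{k-1}+C_\eta,
\]
and similarly for $V$. Consequently
\begin{equation}\label{asymp}
 \Phi_\infty\le\Phi+o(H),\quad
 q\cdot\nabla\Phi\ge2\Phi-o(H),\quad
 |\nabla\Phi-\nabla\Phi_\infty|=o(H^{1-1/k}).
\end{equation}
For the second estimate, write
$q\cdot\nabla\Phi=\sum r_iU'(r_i)+\sum q_iV'(q_i)$ and use $k,l\ge2$. For the
third, note that $V'(q_i)=O(H^{1-1/l})$ is negligible when $l<k$.

The next lemma transfers dissipation from the first particle to the whole
chain.

\begin{lemm}\label{cross}
There are a constant $\lambda_0>0$ and a function $Q$ on $\chi$, bilinear in
$q$ and $p$, such that $|\nabla_pQ|\le CH^{1/k}$ and
\begin{equation}\label{crossineq}
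 \lambda_0p_1^2+\cA_\infty Q\ge2|p|^2-\Phi_\infty .
\end{equation}
\end{lemm}

\begin{proof}
For $i<N$, the force $\varphi_i=-\partial_{q_i}\Phi_\infty$ depends only on
$q_1,\dots,q_{i+1}$, and as a function of $q_{i+1}$ it is an increasing
bijection of $\R$. Solving one equation at a time, we get a unique
$\xi\in\R^N$ with
\[
 \xi_1=1,\qquad\varphi_1(\xi)=\dots=\varphi_{N-1}(\xi)=0 .
\]
The forces are odd and homogeneous, so these $N-1$ forces vanish on the whole
line $\R\xi$. Put $z_i=q_i-\xi_iq_1$. If $b_\infty=0$, then $\xi=(1,\dots,1)$
and $z$ is a linear function of $r$. If $b_\infty>0$, then $l=k$. In both
cases $|z|\le CH^{1/k}$.

Arrange the coordinates along the chain,
\[
 (y_1,y_2,\dots,y_{2N-1})=(p_1,z_2,p_2,z_3,\dots,z_N,p_N),
\]
and let $E_j=\{y_1=\dots=y_j=0\}$, with $E_0$ the whole space. Set $g_0=p_1^2$
and $g_j=\cA_\infty(y_jy_{j+1})$ for $1\le j\le2N-2$. We claim that
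\begin{equation}\label{flag}
 g_j>0\quad\text{on }E_j\setminus E_{j+1}\qquad(0\le j\le2N-2).
\end{equation}
This is clear for $j=0$. For $1\le i<N$ we have
\begin{align*}
 g_{2i-1}&=p_i(p_{i+1}-\xi_{i+1}p_1)+z_{i+1}\varphi_i,\\
 g_{2i}&=p_{i+1}(p_{i+1}-\xi_{i+1}p_1)+z_{i+1}\varphi_{i+1}.
\end{align*}
On $E_{2i}$, the second line equals $p_{i+1}^2$. On $E_{2i-1}$, the first line
equals $z_{i+1}\varphi_i$. There the first $i$ coordinates of $q$ are those of
$q_1\xi$, so $\varphi_i$ has the sign of $q_{i+1}-q_1\xi_{i+1}=z_{i+1}$. This
proves \eqref{flag}.

The set $\Sigma=\{|p|^2+\Phi_\infty=1\}$ is compact if $b_\infty>0$. If
$b_\infty=0$, every function in \eqref{crossineq} and \eqref{flag} depends only
on $(r,p)$, and we regard $\Sigma$ as a compact set in these variables. Start
with the function $g=\Phi_\infty-2|p|^2$, which is positive on
$\Sigma\cap E_{2N-1}$ because $p=0$ there.

Suppose that a continuous function $g$ is positive on $\Sigma\cap E_{j+1}$.
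The compact set $\Sigma\cap E_j\cap\{g\le0\}$ avoids $E_{j+1}$, so $g_j$ has a
positive lower bound on it. Moreover $g_j\ge0$ on $E_j$, by continuity. Hence
$g+\lambda_jg_j$ is positive on $\Sigma\cap E_j$ for large $\lambda_j>0$.
Repeating this for $j=2N-2,\dots,0$, we obtain
\[
 \Phi_\infty-2|p|^2+\sum_{j=0}^{2N-2}\lambda_jg_j>0\quad\text{on }\Sigma .
\]
The map $(q,p)\mapsto(s^{1/k}q,s^{1/2}p)$ multiplies each term by $s$, so the
left side is nonnegative everywhere. This is \eqref{crossineq} for
$Q=\sum_{j\ge1}\lambda_jy_jy_{j+1}$. Finally, $Q$ is bilinear in $z$ and $p$,
so $|\nabla_pQ|\le C|z|$.
\end{proof}

\begin{lemm}\label{modified}
If $V=0$ or $l\ge2$, there is a smooth function $F$ on $\chi$ with
\[
 \tfrac12H\le F\le2H,\qquad|\nabla_pF|^2\le CF,\qquad LF\le-cF+C .
\]
\end{lemm}

\begin{proof}
Let $u_i=q_i$ in the pinned case, and $u_i=q_i-\frac1N\sum_jq_j$ in the
unpinned case. In both cases $|u|\le C\sqrt H$ and
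$\cA(u\cdot p)\le|p|^2-q\cdot\nabla\Phi$. The function
\[
 G=u\cdot p-Q
\]
is linear in $p$, with $|\nabla_pG|\le C\sqrt H$. In particular $|G|\le CH$.
By \eqref{asymp},
\[
 \cA Q-\cA_\infty Q=-(\nabla\Phi-\nabla\Phi_\infty)\cdot\nabla_pQ=o(H).
\]
Therefore \eqref{crossineq} and \eqref{asymp} give
\[
 \cA G\le\bigl(|p|^2-2\Phi\bigr)-\bigl(2|p|^2-\Phi\bigr)+\lambda_0p_1^2+o(H)
 \le-H+\lambda_0p_1^2+o(H).
\]
Since $G$ is linear in $p$,
\[
 \cL_RG=-\tfrac12\sum_{i=1,N}p_i\partial_{p_i}G\le\tfrac14H+C(p_1^2+p_N^2).
\]
Hence $LG\le-\frac12H+C(1+p_1^2+p_N^2)$. Put $F=H+\varepsilon G$. For small
$\varepsilon>0$, the term $-\frac12(p_1^2+p_N^2)$ in $LH$ absorbs the boundary
terms of $\varepsilon LG$. Thus $LF\le-\frac\varepsilon2H+C$, and the other two
properties follow from the bounds on $G$ and $\nabla_pG$.
\end{proof}

\section{Weak pinning}\label{s:weak}

To cover $l<2$ as well, we split the energy into a fast part $F$ and a slow
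part $S$, the latter decreasing at a speed $w$.

\begin{lemm}\label{split}
In all cases there are smooth functions $F\ge\frac12$, $w\ge1$ and $S$ on
$\chi$ such that
\begin{enumerate}[(a)]
\item $cF-Cw\le H-S\le C(F+w)$;
\item $LF\le-cF+Cw$;
\item $\Gamma F+\Gamma S+\Gamma w\le C(F+w)$;
\item $LS\le-cw+o(F+w)$ and $Lw=o(F+w)$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $V=0$ or $l\ge2$, take $F$ from Lemma~\ref{modified}, $S=0$ and $w=1$. Since
$F\to\infty$, constants are $o(F+w)$, and there is nothing more to prove.

Let now $1\le l<2$. Let $H^0$ and $L^0$ be the energy and the generator of the
unpinned chain with the same $U$, and let $F=F(r,p)$ be the function that
Lemma~\ref{modified} gives for that chain. The slow variable is
\[
 Y=\sum_ip_i+\tfrac12(q_1+q_N).
\]
Both the interaction and the friction cancel in $dY$. So for smooth $g$, with
$T=\frac12(T_1+T_N)$,
\begin{equation}\label{LY}
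 L[g(Y)]=-g'(Y)\sum_iV'(q_i)+Tg''(Y),\qquad\Gamma[g(Y)]=Tg'(Y)^2 .
\end{equation}
Define $w=\omega(Y)$ and $S=\sigma(Y)$, where
\[
 \omega(y)=(1+y^2)^{l-1},\qquad\sigma(y)=N\int_y^{y+1}V(s)\,ds .
\]
The averaging makes up for the absence of any hypothesis on $V''$. Indeed, by
(H1) and $l<2$, as $|y|\to\infty$,
\begin{equation}\label{sigma}
 \sigma'(y)\sim Nlb\sign(y)\sqrt{\omega(y)},\qquad
 |\sigma''|+|\omega'|+|\omega''|=o(\sqrt\omega).
\end{equation}
In particular these four derivatives are bounded by $C\sqrt\omega$ on $\R$.
With \eqref{LY} and $|\nabla_pF|^2\le CF$, this gives (c).

Next, $|q_i-Y|\le C(|r|+|p|)\le C\sqrt F$. For $|s-Y|\le C\sqrt F$ we have
\begin{equation}\label{force}
 |V'(s)|\le C\bigl(\sqrt w+F^{(l-1)/2}\bigr),\qquad\text{so}\qquad
 \sqrt F\,|V'(s)|\le\eta F+C_\eta w
\end{equation}
for every $\eta>0$, by Young's inequality and $l<2$. Now
\begin{align*}
 H-S&=H^0+\sum_i\int_0^1\bigl(V(q_i)-V(Y+s)\bigr)\,ds,\\
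 LF&=L^0F-\sum_iV'(q_i)\,\partial_{p_i}F .
\end{align*}
By \eqref{force}, each of the two sums is at most $\eta F+C_\eta w$ in absolute
value, with $\eta$ as small as we like. This gives (a) and (b).

For (d), let $x\to\infty$, which means $F+|Y|\to\infty$.
\begin{itemize}
\item Where $F\le|Y|^l$, we have $|Y|\to\infty$ and $q_i/Y\to1$, so
$V'(q_i)\sim lb\sign(Y)\sqrt w$. By \eqref{LY} and \eqref{sigma},
$LS=-(Nlb)^2w+o(w)$ and $Lw=o(w)$.
\item Where $F>|Y|^l$, we have $F\to\infty$ and $w=O(F^{2-2/l})=o(F)$. By
\eqref{LY} and \eqref{force}, $|LS|+|Lw|\le C\sqrt{w(F+w)}=o(F)$.
\end{itemize}
In both cases $LS+(Nlb)^2w$ and $Lw$ are $o(F+w)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

It remains to prove (iv) and the existence and uniqueness of $\pi$. They
follow from Lemma~\ref{overlap} and the next estimate.

\begin{lemm}\label{drift}
There are $\theta\in(0,\theta_*)$, $\tau>0$, $\kappa\in(0,1)$ and $M>0$ such
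that $P_\tau W\le\kappa W+M$.
\end{lemm}

Indeed, iteration gives $P_{n\tau}W\le\kappa^nW+R$, with $R=M/(1-\kappa)$.
Take $\delta$ from Lemma~\ref{overlap} for $K=\{W\le8R\}$. Fix $s=n\tau$ so
large that $\kappa^n\le\frac12$ and $J_s\ge\delta$ on $K\times K$. For a signed
measure $\nu$, set
\[
 \|\nu\|=\int(D+W)\,d|\nu|,\qquad D=2R/\delta .
\]
With $v=W(x)+W(y)$, we have
\[
 \|P_s(x,\cdot)-P_s(y,\cdot)\|\le2D\bigl(1-J_s(x,y)\bigr)+\tfrac12v+2R
 \le2D-R+\tfrac78v .
\]
The last inequality uses $J_s\ge\delta$ if $v\le8R$, and $3R\le\frac38v$
otherwise. The right side is at most $\rho(2D+v)$, where $\rho=1-\delta/8$. A
nonzero measure $\nu$ of total mass zero is the integral of
$\delta_x-\delta_y$ against $\nu_+(dx)\nu_-(dy)/\nu_+(\chi)$. Therefore
$\|\nu P_s\|\le\rho\|\nu\|$.

The probability measures of finite norm form a complete metric space, which
every $P_t$ preserves by \eqref{apriori}. Hence $P_s$ has a unique fixed point
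$\pi$ in this space. Since $\pi P_t$ is also a fixed point, $\pi$ is invariant.
For $t=js+t'$ with $j$ an integer and $0\le t'<s$, \eqref{apriori} gives
\[
 |P_tf(x)-\pi(f)|\le\|(\delta_x-\pi)P_{js}\|\,\|P_{t'}f\|_W
 \le C\rho^j\,W(x)\|f\|_W ,
\]
which is (iv). In particular $P_tf\to\pi(f)$ pointwise for bounded $f$. By
dominated convergence, every invariant probability measure equals $\pi$. This
completes the proof of Theorem~\ref{main}, given the lemma.

\begin{proof}[Proof of Lemma~\ref{drift}]
Take $F,S,w$ from Lemma~\ref{split}, and fix constants $c,C$ for which (a)--(d)
hold. For $0\le t\le\tau$ let
\[
 \Psi_t=S+\alpha(t)F+\beta(t)w,
\]
where
\[
 \alpha(t)=Ce^{c(t-\tau)/2},\qquad
 \beta(t)=\frac{ct}2-C-1-C\int_0^t\alpha(s)\,ds .
\]
Since $\int_0^\tau\alpha\le2C/c$, we can fix $\tau$ so large that
$\alpha(0)\le c/2$ and $\beta(\tau)\ge C$. By (a),
\begin{equation}\label{ends}
 \Psi_0\le H-\tfrac c2F-w,\qquad\Psi_\tau\ge H .
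\end{equation}
By (b) and (d), uniformly in $t\in[0,\tau]$,
\begin{align*}
 (\partial_t+L)\Psi_t
 &\le\tfrac c2\alpha F+(\tfrac c2-C\alpha)w-cw+\alpha(-cF+Cw)+o(F+w)\\
 &=-\tfrac c2(\alpha F+w)+o(F+w).
\end{align*}
Moreover $\alpha\ge\alpha(0)>0$, and (c) gives $\Gamma\Psi_t\le C'(F+w)$ for
some constant $C'$. So, for small $\theta>0$,
\[
 (\partial_t+L)e^{\theta\Psi_t}
 =\theta e^{\theta\Psi_t}\bigl((\partial_t+L)\Psi_t+\theta\Gamma\Psi_t\bigr)
\]
is negative for all $t\in[0,\tau]$ when $x$ lies outside some compact set.
It is therefore bounded above on $[0,\tau]\times\chi$, say by $M/\tau$ with
$M>0$. By \eqref{ito} and \eqref{ends},
\begin{equation}\label{final}
 P_\tau W\le P_\tau e^{\theta\Psi_\tau}\le e^{\theta\Psi_0}+M
 \le e^{-\theta(cF/2+w)}\,W+M .
\end{equation}
As $w\ge1$, the lemma holds with $\kappa=e^{-\theta}$.
\end{proof}

\begin{rema}
If $V=0$ or $l>1$, the theorem holds for every $\theta\in(0,\theta_*)$, the
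range obtained in \cite{CEHR} for $l\ge2$. Indeed $F+w\to\infty$ in these
cases, so \eqref{final} gives $P_\tau e^{\theta H}=o(e^{\theta H})$ for one
value of $\theta$. H\"older's inequality, interpolating with the exponent $0$
or with \eqref{apriori} at $\theta_*$, extends this to all
$\theta\in(0,\theta_*)$. Lemma~\ref{drift} then holds for each such $\theta$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{C} P.~Carmona, \emph{Existence and uniqueness of an invariant measure
for a chain of oscillators in contact with two heat baths}, Stochastic Process.
Appl. \textbf{117} (2007), 1076--1092; arXiv:math/0611689.

\bibitem{CEHR} N.~Cuneo, J.-P.~Eckmann, M.~Hairer and L.~Rey-Bellet,
\emph{Non-equilibrium steady states for networks of oscillators}, Electron. J.
Probab. \textbf{23} (2018), no.~55, 1--28.

\bibitem{DLS} A.~Dymov, L.~Lokutsievskiy and A.~Sarychev, \emph{Strict Lyapunov
functions and energy decay in Hamiltonian chains with degenerate damping},
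Trudy Mat. Inst. Steklova \textbf{327} (2024), 87--105; arXiv:2406.19499.

\bibitem{EPR} J.-P.~Eckmann, C.-A.~Pillet and L.~Rey-Bellet,
\emph{Non-equilibrium statistical mechanics of anharmonic chains coupled to two
heat baths at different temperatures}, Comm. Math. Phys. \textbf{201} (1999),
657--697.

\bibitem{EK} S.~Ethier and T.~Kurtz, \emph{Markov processes: characterization
and convergence}, Wiley, 1986.

\bibitem{Ha} M.~Hairer, \emph{A probabilistic argument for the controllability
of conservative systems}, arXiv:math-ph/0506064.

\bibitem{HM} M.~Hairer and J.~Mattingly, \emph{Yet another look at Harris'
ergodic theorem for Markov chains}, Progr. Probab. \textbf{63}, Birkh\"auser,
2011, 109--117.

\bibitem{He} F.~H\'erau, \emph{Short and long time behavior of the
Fokker--Planck equation in a confining potential and applications}, J. Funct.
Anal. \textbf{244} (2007), 95--118.

\bibitem{Ho} L.~H\"ormander, \emph{Hypoelliptic second order differential
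equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{IK} K.~Ichihara and H.~Kunita, \emph{A classification of the second
order degenerate elliptic operators and its probabilistic characterization},
Z. Wahrsch. Verw. Gebiete \textbf{30} (1974), 235--254.

\bibitem{KS} A.~Kulik and M.~Scheutzow, \emph{A coupling approach to Doob's
theorem}, arXiv:1407.8353.

\bibitem{MM} M.~Malisoff and F.~Mazenc, \emph{Constructions of strict Lyapunov
functions}, Springer, 2009.

\bibitem{MSH} J.~Mattingly, A.~Stuart and D.~Higham, \emph{Ergodicity for SDEs
and approximations: locally Lipschitz vector fields and degenerate noise},
Stochastic Process. Appl. \textbf{101} (2002), 185--232.

\bibitem{Me} A.~Menegaki, \emph{Quantitative rates of convergence to
non-equilibrium steady state for a weakly anharmonic chain of oscillators},
arXiv:1909.11718.

\bibitem{RB} L.~Rey-Bellet, \emph{Ergodic properties of Markov processes}, Open
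quantum systems II, Lecture Notes in Math. \textbf{1881}, Springer, 2006, 1--39.

\bibitem{RBT} L.~Rey-Bellet and L.~Thomas, \emph{Exponential convergence to
non-equilibrium stationary states in classical statistical mechanics}, Comm.
Math. Phys. \textbf{225} (2002), 305--329.

\end{thebibliography}

\end{document}
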